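# Optimal Hölder continuity up to characteristic boundary points for nonlinear fractional equations in the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal global Hölder exponent for the Dirichlet problem of the fractional $p$-sublaplacian in every bounded $C^2$ domain of $\mathbb H^n$, for all $s\in(0,1)$, all $p>1$ and every homogeneous norm. It is the minimum of $s$ and of the growth orders of the osculating paraboloids at the characteristic points. If the norm is even in the vertical variable, solutions are $C^s$ in every bounded convex domain. On the other hand, for all $s$ and $p$ there are smooth domains where $C^s$ regularity fails, and for $sp\le 2n$ the optimal exponent can be arbitrarily small.

**Keywords:** fractional $p$-Laplacian · Heisenberg group · boundary regularity · characteristic points

## 1. Introduction

This paper identifies the exact Hölder exponent, up to the boundary, for a class of nonlinear nonlocal Dirichlet problems. Given a bounded open set $\Omega\subset\mathbb H^n$ and $f\in L^\infty(\Omega)$, we study

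$$
\mathcal Lu=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb H^n\setminus\Omega, \tag{1.1}
$$

where $s\in(0,1)$, $p\in(1,\infty)$, $Q=2n+2$ and

$$
\mathcal Lu(\xi)=P.V.\int_{\mathbb H^n}\frac{|u(\xi)-u(\eta)|^{p-2}(u(\xi)-u(\eta))}{d_{\rm o}(\eta^{-1}\circ\xi)^{Q+sp}}\,d\eta .
$$

The homogeneous norm $d_{\rm o}$ is merely continuous. We take it symmetric, since the weak formulation only involves the symmetrized kernel. For $p=2$ and the Korányi gauge, $\mathcal L$ is a multiple of the conformally invariant fractional sublaplacian [17]. Our results appear to be new even for this operator.

In $\mathbb R^n$ the optimal exponent is $s$ in every smooth domain. This is due to Ros-Oton and Serra [18] for $p=2$; for general $p$ see [6, 5]. Growth exponents in Euclidean cones were studied by Bañuelos and Bogdan [2] and, for $p\neq2$, by Biswas and Quaas [3]. See also Nyström [14] for boundary Harnack inequalities.

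In $\mathbb H^n$ a smooth boundary may have *characteristic points*, where its tangent plane is horizontal. Every Euclidean ball has them. Jerison [7] discovered that solutions of the Kohn–Laplace equation may be only Hölder continuous there, with an arbitrarily small exponent. Linear decay under an exterior ball condition was proved in [11] and, for the $p$-sublaplacian, in [4].

For the operator $\mathcal L$, Manfredini, Palatucci, Piccinini and Polidoro [12] proved local boundedness and interior Hölder continuity. Harnack inequalities followed in [15] and boundary continuity in [16]. Viscosity solutions and parabolic equations are treated in [13] and [8]. The Hölder exponents in this theory are small and unspecified. We know of no sharp result at characteristic points for a nonlocal operator.

Three obstacles have to be overcome. No change of variables flattens the boundary and preserves the geometry. A noncharacteristic point near the characteristic set sees a paraboloid at large scales and a half-space at small ones. Finally, since $\mathcal L$ is nonlinear and its kernel is rough, barriers cannot simply be corrected by adding small functions.

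To state the results, put $\bar\gamma=sp/(p-1)$. An open set $D$ has a *$\kappa$-thick exterior up to scale $r_0$* if $B_r(\xi)\setminus D$ contains a ball of radius $\kappa r$ for all $\xi\in\partial D$ and $r\le r_0$. A *cone* is a nonempty, dilation invariant open set $\Gamma\ne\mathbb H^n$ with a $\kappa$-thick exterior at all scales. A *profile* of $\Gamma$ is a continuous function $H\in W^{s,p}_{\rm loc}(\mathbb H^n)$ such that $H\geq0$, $H\not\equiv0$, $\mathcal LH=0$ in $\Gamma$ and $H=0$ outside $\Gamma$.

**Theorem 1.1 (Growth in cones).** *Every cone $\Gamma$ has a profile. There is $\beta(\Gamma)\in(0,\bar\gamma)$ such that every profile satisfies*

$$
C^{-1}r^{\beta(\Gamma)}\sup_{B_1}H\le\sup_{B_r}H\le Cr^{\beta(\Gamma)}\sup_{B_1}H\qquad\text{for all }r>0. \tag{1.2}
$$

*If $\Gamma'\subsetneq\Gamma$ are cones, then $\beta(\Gamma')>\beta(\Gamma)$.*

Let now $\Omega=\{\rho>0\}$ be a bounded $C^2$ domain, with $\rho\in C^2(\mathbb R^{2n+1})$ and $D\rho\ne0$ on $\partial\Omega$. For $\eta=(z,t)$, Taylor's formula gives, uniformly in $\xi\in\partial\Omega$,

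$$
\rho(\xi\circ\eta)=b_\xi\cdot z+c_\xi t+A_\xi(z)+o(|\eta|^2). \tag{1.3}
$$

Here $b_\xi=\nabla_{\mathbb H^n}\rho(\xi)$, $c_\xi=\partial_t\rho(\xi)$, and $A_\xi$ is a quadratic form. The point $\xi$ is characteristic when $b_\xi=0$. We then set $\Gamma_\xi=\{c_\xi t+A_\xi(z)>0\}$, and we define

$$
\beta(\Omega)=\min\{\beta(\Gamma_\xi):\ \xi\text{ characteristic}\},
$$

with $\beta(\Omega)=\bar\gamma$ if there is no characteristic point.

**Theorem 1.2 (Optimal Hölder continuity).** *Let $\Omega$ be a bounded $C^2$ domain and let $u$ solve (1.1).*

*(i) For every $\gamma\in(0,\beta(\Omega))$, all $\xi\in\partial\Omega$ and all $r\in(0,1]$,*

$$
\sup_{B_r(\xi)}|u|\le C\|f\|_\infty^{\frac1{p-1}}\,r^s\,(r+|b_\xi|)^{\gamma-s},\qquad \|u\|_{C^{\min\{s,\gamma\}}(\mathbb H^n)}\le C\|f\|_\infty^{\frac1{p-1}}, \tag{1.4}
$$

*with $C=C(n,s,p,d_{\rm o},\Omega,\gamma)$.*

*(ii) If $f\ge0$ and $f\not\equiv0$, then $u\notin C^\gamma(\mathbb H^n)$ for every $\gamma>\min\{s,\beta(\Omega)\}$.*

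The optimal exponent is therefore $\min\{s,\beta(\Omega)\}$. Nothing is assumed about the size or structure of the characteristic set. The next two theorems show that either term can realize the minimum.

**Theorem 1.3 (Convex domains).** *Assume that $d_{\rm o}(z,-t)=d_{\rm o}(z,t)$. Then $\beta(\{t>0\})>s$ and $\beta(\{t<0\})>s$. Moreover,*

$$
\|u\|_{C^s(\mathbb H^n)}\le C\|f\|_\infty^{1/(p-1)}
$$

*in every bounded convex domain, smooth or not, and in every bounded $C^2$ domain with $A_\xi\le0$ at the characteristic points.*

The assumption holds for the Korányi gauge and for the Carnot–Carathéodory norm.

**Theorem 1.4 (Loss of regularity).** *Let $P_M=\{t>-M|z|^2\}$. The function $M\mapsto\beta(P_M)$ is continuous and strictly decreasing. Its limit as $M\to\infty$ is smaller than $s$, and it equals $0$ if $sp\le2n$.*

Thus $C^s$ regularity fails, already for $f=1$, in any smooth bounded domain that agrees near the origin with $P_M$ for large $M$.

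All four theorems rest on the following lemma. It says that a small gap between two equations makes an error in the comparison of their solutions decay superlinearly.

**Lemma 1.5 (Approximate Comparison Lemma).** *Let $\gamma_2\in(0,\bar\gamma)$, $\alpha\in(0,1)$ and $\Lambda\ge1$. Put $W(\xi)=(1+|\xi|)^{\gamma_2}$ and $\theta=\frac12\min\{1,p-1\}$. There is $\delta_0>0$ such that the following holds for $0<\delta\le\delta_0$. Suppose that*

$$
|v|\le\Lambda W\ \text{ and }\ v-w\le\Lambda\delta W\ \text{ in }\mathbb H^n,\qquad [v-w]_{C^\alpha(\overline B_2)}\le\Lambda,
$$

*and that, in an open set $U\supset\overline B_2\cap\{v\ge w\}$,*

$$
\mathcal Lv\le1,\qquad \mathcal Lv-\mathcal Lw\le-\delta^\theta .
$$

*Then $v-w\le\delta^2$ in $\overline B_1$.*

We create the gap by changing a barrier on a distant ball, a device used in [6, 19]. The high power of a cutoff in the proof comes from energy methods for dead cores [1]. The passage from boundary decay to Hölder continuity is a blow-up argument in the manner of Simon [21] and Serra [20].

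Some questions remain unanswered here.

- When $\beta(\Omega)\le s$, we do not decide whether $u\in C^{\beta(\Omega)}$.
- We do not know whether the evenness of $d_{\rm o}$ is needed in Theorem 1.3.
- We have no closed formula for $\beta(P_M)$, even for $p=2$.

*Plan of the paper.* Section 2 fixes the notation and recalls known estimates. Section 3 proves Lemma 1.5 and iterates it across scales. Sections 4 and 5 prove Theorems 1.1 and 1.2, and Section 6 proves Theorems 1.3 and 1.4.

## 2. Preliminaries

Constants $c,C>0$ may change from line to line and may always depend on $n,s,p,d_{\rm o}$.

### 2.1. The Heisenberg group

Points are written $\xi=(z,t)$ with $z=(x,y)\in\mathbb R^{2n}$, and

$$
\xi\circ\xi'=(z+z',\,t+t'+\omega(z,z')),\qquad\omega(z,z')=2\langle y,x'\rangle-2\langle x,y'\rangle .
$$

Dilations are $\Phi_r(z,t)=(rz,r^2t)$. Balls and Hölder spaces refer to the distance $d(\xi,\eta)=|\eta^{-1}\circ\xi|$, where $|\xi|=(|z|^4+t^2)^{1/4}$. A *$\Lambda$-ball* is a ball of radius at least $1/\Lambda$ contained in $B_\Lambda\setminus B_4$.

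**Lemma 2.1.** *Bounded $C^2$ domains and bounded convex domains have a thick exterior up to some scale. For $c\ne0$ and a quadratic form $A$, the set $\{ct+A(z)>0\}$ is a cone, with $\kappa$ depending only on a bound for $|A|/|c|$. For $|e|=1$ and $0\le\varepsilon\le\frac14$, the sets*

$$
\{e\cdot z>\varepsilon|\eta|\},\qquad E_\varepsilon=\{x_1>\varepsilon|\eta|\}\cup\{y_1>\varepsilon|\eta|\}
$$

*are cones with $\kappa=1/10$.*

*Proof.* Let $P=b\cdot z+ct+A(z)$ be as in (1.3), so that $|b|+|c|$ is bounded below. On $B_r$, the Lipschitz constant of $P$ is at most $C(|b|+r)$. Moreover $P\le-c_1r(|b|+r)$ at some point of $B_{r/2}$. If $|b|\ge Cr$, take $(-rb/(4|b|),0)$. Otherwise $|c|$ is bounded below for small $r$, and we take $(0,\pm r^2/16)$. Half of this bound persists on a ball of radius $\kappa r$, and it dominates the remainder in (1.3).

For $\{ct+A>0\}$ the expansion is exact at every boundary point, with the same $c$ and $A$, so all $r$ are allowed. For a convex domain, apply the argument to a supporting half-space.

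In the last two examples the defining functions are $2$-Lipschitz, and a suitable horizontal step of length $r/2$ lowers them by at least $r/5$. ∎

### 2.2. The setting of the main problem

Put $J(a)=|a|^{p-2}a$ and $K=d_{\rm o}^{-Q-sp}$. Define

$$
\langle\mathcal Lu,\psi\rangle=\frac12\iint J(u(\xi)-u(\eta))(\psi(\xi)-\psi(\eta))K(\eta^{-1}\circ\xi)\,d\xi\, d\eta,
$$

$$
\|u\|_*=\Big(\int\frac{|u|^{p-1}}{(1+|\xi|)^{Q+sp}}\,d\xi\Big)^{\frac1{p-1}}.
$$

Relations involving $\mathcal Lu$ in an open set $U$ are meant weakly. We require $u\in W^{s,p}_{\rm loc}(U)$ and $\|u\|_*<\infty$, and test with functions in $W^{s,p}(\mathbb H^n)$ compactly supported in $U$. The solution of (1.1) is the one in $W_0^{s,p}(\Omega)$.

We say that $u\in W^{s,p}_{\rm loc}(\mathbb H^n)$ *vanishes outside $D$* if $\chi u\in W_0^{s,p}(D)$ for all $\chi\in C_0^\infty(\mathbb H^n)$. By truncation, this holds if $u$ is continuous and is zero off $D$.

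We use the following known facts. In (K1) and (K2) the choice $D=\mathbb H^n$ is allowed.

- **(K1)** If $u$ vanishes outside $D$ and $|\mathcal Lu|\le M^{p-1}$ in $D\cap B_2$, then $\sup_{B_1}|u|+[u]_{W^{s,p}(B_1)}\le C(M+\|u\|_*)$, with $C$ independent of $D$.
- **(K2)** If in addition $D$ has a $\kappa$-thick exterior up to scale $1$, then $[u]_{C^\alpha(B_1)}\le C(M+\|u\|_*)$, where $\alpha>0$ and $C$ depend also on $\kappa$.
- **(K3)** Let $u\ge0$ in $\mathbb H^n$. If $\mathcal Lu=0$ in $B_8$, then $\|u\|_*\le C\inf_{B_1}u$. If $u\not\equiv0$ is continuous and $\mathcal Lu\ge0$ in $U$, then $u>0$ in $U$.

Fact (K1) follows from the boundedness and Caccioppoli estimates of [12] for the subsolutions $u_\pm$, with the usual interpolation from $L^p$ to $L^{p-1}$. Fact (K2) combines [12, Theorem 1.2] with the boundary estimate of [16]; see also [9]. In these estimates for subsolutions, a bounded right-hand side is removed by adding a multiple of the indicator of a distant ball. Fact (K3) follows from the Harnack, weak Harnack and tail estimates of [15].

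We also use two standard consequences of the weak formulation (cf. [10]). One is the comparison principle. The other is that $\mathcal Lu_k\to\mathcal Lu$ weakly in $U$ if $\|u_k-u\|_*\to0$ and $u_k$ is bounded in $W^{s,p}_{\rm loc}(U)\cap L^\infty_{\rm loc}(U)$.

Next, let $B$ be a $\Lambda$-ball and let $|w|\le\Lambda$ on $B_3\cup B$. Let $h$ be bounded, zero off $B$, and at least $\lambda\in(0,1]$ on $B$. Then, in $B_3$,

$$
\mathcal L(w-h)-\mathcal Lw=\int_B\big[J(w(\xi)-w(\eta)+h(\eta))-J(w(\xi)-w(\eta))\big]K(\eta^{-1}\circ\xi)\,d\eta\ge c\lambda^p, \tag{2.1}
$$

with $c=c(\Lambda)$.

Finally, for $a\in(0,1)$ put $\Psi_a(h)=J(1-(1+h)^a)+J(1-(1-h)_+^a)$. The function $x_+^a$ is $(a,p)$-harmonic on the half-line [6], that is,

$$
\int_0^\infty\Psi_a(h)\,h^{-1-ap}\,dh=0. \tag{2.2}
$$

By symmetry and homogeneity, the image of $K\,d\eta$ under $(z,t)\mapsto e\cdot z$ is a multiple of $|h|^{-1-sp}dh$. Hence

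$$
(e\cdot z)_+^s\ \text{ is a profile of }\{e\cdot z>0\}. \tag{2.3}
$$

## 3. Proof of the Approximate Comparison Lemma

*Proof of Lemma 1.5.* After adding the same constant to $v$ and $w$, we may assume $v\ge0$ in $B_2$. Fix $k>p$ with $\theta k/p>2+2Q/\alpha$, and set

$$
\zeta=(v-w)_+,\qquad\varphi=(2-|\xi|)_+,\qquad\psi=\zeta\varphi^k,\qquad\tilde\psi=v\zeta^2\varphi^k .
$$

Both $\psi$ and $\tilde\psi$ are nonnegative test functions in $U$, and $\tilde\psi\le C\delta\psi$. Thus, for $\varepsilon\in[0,1]$,

$$
\langle\mathcal Lv-\mathcal Lw,\psi\rangle+\varepsilon\langle\mathcal Lv,\tilde\psi\rangle\le(C\delta-\delta^\theta)\int\psi. \tag{3.1}
$$

Write $\Delta g=g(\xi)-g(\eta)$ and $G=J(\Delta v)-J(\Delta w)$. Note that $G$ has the sign of $\Delta(v-w)$. By symmetry, the left side of (3.1) equals

$$
\iint_{\{\varphi(\xi)>\varphi(\eta)\}}I\,K(\eta^{-1}\circ\xi)\,d\xi\, d\eta,\qquad I=G\,\Delta\psi+\varepsilon J(\Delta v)\Delta\tilde\psi .
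$$

Put $F=\varphi(\xi)>0$. We split the pairs into two classes.

*Distant pairs: $\varphi(\eta)\le F/2$.* Here $d(\xi,\eta)\ge F/2\ge\varphi(\eta)$. The product $G\Delta\psi$ is negative only if $0<\zeta(\xi)<\zeta(\eta)$. In that case $|\Delta(v-w)|\le\Lambda\delta W(\eta)$, and so $|G|\le C\delta^{2\theta}W(\eta)^{p-1}$. Therefore

$$
I\ge-C\delta^{2\theta}W(\eta)^{p-1}\big(\psi(\xi)+\psi(\eta)\big).
$$

Integrate the first term in $\eta$ and the second in $\xi$. Since $\gamma_2(p-1)<sp<p$, these pairs contribute at least $-C\delta^{2\theta}\int\zeta\varphi^{k-p}$.

*Close pairs: $\varphi(\eta)>F/2$.* Both points lie in $B_2$. Put

$$
A=|\Delta v|\le C,\qquad Z=\zeta(\xi)\le C\delta,\qquad Y=|\Delta\zeta|,\qquad q=\Delta\varphi/F\le d(\xi,\eta)/F.
$$

From $\Delta\psi=\varphi(\eta)^k\Delta\zeta+Z\Delta(\varphi^k)$ we get

$$
G\Delta\psi\ge F^k|G|\big(2^{-k}Y-kZq\,\mathbf 1_{\{G<0\}}\big).
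$$

So either $G\Delta\psi\ge2^{-k-1}F^k|G|Y$, or else $G<0$ and $Y<2^{k+1}kZq$. In the second case $Z>0$, hence

$$
|\Delta(v-w)|=Y\le CZq,\qquad G\Delta\psi\ge-CF^k|G|Zq .
$$

If $p\le2$, take $\varepsilon=0$. Since $|G|\le C|\Delta(v-w)|^{p-1}$, we obtain $I\ge-CF^kZ^pq^p$.

If $p>2$, then $|G|$ is comparable to $(A+|\Delta(v-w)|)^{p-2}|\Delta(v-w)|$. In both cases above,

$$
G\Delta\psi\ge F^k\big(cA^{p-2}Y^2-CZ^2(A^{p-2}q^2+q^p)\big). \tag{3.2}
$$

The second test function serves to absorb the term $Z^2A^{p-2}q^2$. Indeed $\Delta\tilde\psi=Z^2F^k\Delta v+v(\eta)\Delta(\zeta^2\varphi^k)$, so Young's inequality gives

$$
\begin{aligned}
J(\Delta v)\Delta\tilde\psi&\ge F^k\big(A^pZ^2-CA^{p-1}(Z^2q+ZY+Y^2)\big)\\
&\ge F^k\big(\tfrac12A^pZ^2-CZ^2q^p-CA^{p-2}Y^2\big).
\end{aligned}
$$

Fix $\varepsilon>0$ so small that $\varepsilon$ times the last term is absorbed by the positive term in (3.2). Since $CA^{p-2}q^2\le\frac\varepsilon2A^p+C'q^p$, we find $I\ge-CF^kZ^2q^p$.

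For every $p$, therefore, $I\ge-C\delta^{2\theta}ZF^{k-p}d(\xi,\eta)^p$. As $|\eta|^pK(\eta)$ is locally integrable, close pairs obey the same bound as distant ones.

*Conclusion.* Inequality (3.1) now yields

$$
\int\zeta\varphi^k\le C\delta^\theta\int\zeta\varphi^{k-p}\le C\delta^\theta\Big(\int\zeta\varphi^k\Big)^{1-p/k},
$$

so $\int\zeta\varphi^k\le C\delta^{\theta k/p}$. If $\zeta>\delta^2$ somewhere in $\overline B_1$, Hölder continuity gives $\int\zeta\varphi^k\ge c\,\delta^{2+2Q/\alpha}$. By the choice of $k$, this is impossible for small $\delta$. ∎

We now iterate the lemma across scales.

**Definition 3.1.** A continuous $H\ge0$ with $\mathcal LH\ge0$ in a cone $\Gamma$ is a *barrier for $\Gamma$ with gauge $m$* if $m$ is positive and nondecreasing and the functions $H_r=(H\circ\Phi_r)/m(r)$ satisfy, for all $R\ge r>0$,

$$
m(R)\le\Lambda(R/r)^{\gamma_1}m(r),\qquad\|H_r\|_{C^\alpha(B_3)}\le\Lambda,\qquad H_r\ge1/\Lambda\ \text{ on }B .
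$$

Here $\Lambda$, $\alpha>0$ and $\gamma_1\in(0,\bar\gamma)$ are constants, and $B$ is a $\Lambda$-ball.

In particular $H_r\le C(1+|\xi|)^{\gamma_1}$, and each $H_r$ is again a barrier with the same constants.

**Proposition 3.2.** *Let $H$ be a barrier for $\Gamma$ with $m(1)=1$, and let $W=(1+|\xi|)^{\gamma_2}$ with $\gamma_1<\gamma_2<\bar\gamma$. Let $D$ have a $\kappa$-thick exterior up to scale $1$. Suppose that $u$ vanishes outside $D$, that $0\le u\le W$, and that $|\mathcal Lu|\le1$ in $D$. Put*

$$
\mathsf e(r)=r^{-1}\sup\{\operatorname{dist}(\xi,\mathbb H^n\setminus D):\ \xi\in B_{3r}\setminus\Gamma\}.
$$

*(i) For every $\sigma>0$ there are $\varepsilon,C>0$ such that, if $\mathsf e(r)\le\varepsilon$ for all $r\in(r_*,1]$, then $\sup_{B_r}u\le Cr^{-\sigma}m(r)$ for these $r$.*

*(ii) There are $\varepsilon,\mu,C>0$ such that, if $\mathsf e(r)\le\varepsilon r$ for all $r\le1$, then $u\le C(H+r^\mu m(r))$ in $B_r$ for all $r\le1$.*

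*Apart from $\sigma$, the constants depend only on $\kappa,\Lambda,\alpha,\gamma_1,\gamma_2$.*

*Proof.* Decrease $\alpha$ so that it is admissible in (K2). Take $\mu=0$ in (i), and

$$
\mu=\min\{\gamma_2-\gamma_1,\ sp-\gamma_1(p-1),\ \alpha/3\}
$$

in (ii). We fix $\delta$ small, then $M_0$ large, and put $\varepsilon=\delta^{3/\alpha}$ and

$$
r_j=2^{-j},\qquad\delta_j=\delta r_j^\mu,\qquad\lambda_j=\delta_j^{\theta/(2p)},\qquad M_{j+1}=(1+\lambda_j)M_j .
$$

In both cases $\mathsf e(r_j)\le\delta_j^{3/\alpha}$ for the relevant $j$. We claim that

$$
u\le M_j\big(H+\delta_jm(r_j)\big)\quad\text{in }B_{r_j}. \tag{3.3}
$$

This holds for $j=0$ if $M_0\delta\ge2^{\gamma_2}$. Assume it up to index $j$, and let $v=(u\circ\Phi_{r_j})/(M_jm(r_j))$. For $i\le j$ we have $M_i\le M_j$ and

$$
\delta_im(r_i)\le\Lambda(r_i/r_j)^{\gamma_2}\,\delta_jm(r_j).
$$

Using (3.3) on dyadic annuli, and $u\le W$ outside $B_1$, we get

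$$
0\le v\le H_{r_j}+C\delta_jW\le CW\quad\text{in }\mathbb H^n,
$$

with $C$ independent of $j$ and $\delta$. In the rescaled domain,

$$
|\mathcal Lv|\le CM_0^{1-p}r_j^{sp-\gamma_1(p-1)}\le\delta_j .
$$

By (K2), $[v]_{C^\alpha(B_4)}\le C$. The bound on $\mathsf e(r_j)$ then gives $v\le C\delta_j^3<\delta_j^2$ on $B_3\setminus\Gamma$. Set

$$
w=(1+\lambda_j)H_{r_j}-\lambda_jH_{r_j}\mathbf 1_B+\delta_j^2 .
$$

Then $v-w\le C\delta_jW$, and $\overline B_2\cap\{v\ge w\}$ lies in $U=B_3\cap\Gamma\cap\{v>0\}$. By (2.1),

$$
\mathcal Lv-\mathcal Lw\le\delta_j-c\,\delta_j^{\theta/2}\le-\delta_j^\theta\quad\text{in }U.
$$

Lemma 1.5 gives $v\le(1+\lambda_j)H_{r_j}+2\delta_j^2$ in $B_1$. For small $\delta$ we have $2\delta_j^2m(r_j)\le\delta_{j+1}m(r_{j+1})$, so (3.3) holds for $j+1$.

In case (i), $M_j\le M_0r_j^{-\sigma}$ if $\delta$ is small. In case (ii), $\sum\lambda_j<\infty$, so $M_j$ is bounded. ∎

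## 4. Proof of the growth estimates in cones

*Proof of Theorem 1.1, except for strict monotonicity.* By dilation invariance, there is a $\Lambda$-ball $B$ such that the concentric ball of eight times its radius lies in $\Gamma\cap B_\Lambda$.

*Step 1: profiles are barriers.* For a profile $H$, put

$$
m(r)=\sup_{B_r}H,\qquad N(r)=\|H\circ\Phi_r\|_*,\qquad T(r)=\int_{\{|\xi|>r\}}\frac{H^{p-1}}{|\xi|^{Q+sp}}\,d\xi .
$$

By (K1) and (K3), $m(r)\le CN(r)\le C\inf_{\Phi_rB}H$. Also $N(r)\le CN(r/\Lambda)\le Cm(r)$, and $N(\Lambda r)\le CN(r)$. So $m(r)$, $N(r)$ and $\inf_{\Phi_rB}H$ are comparable. Since $\Phi_rB\subset B_{\Lambda r}\setminus B_r$,

$$
T(r)\le Cr^{-sp}m(r)^{p-1}\le C\big(T(r)-T(\Lambda r)\big).
$$

Thus $T(\Lambda r)\le(1-c)T(r)$, and for some $\gamma_1\in(0,\bar\gamma)$,

$$
m(R)\le C(R/r)^{\gamma_1}m(r)\qquad(R\ge r). \tag{4.1}
$$

So far the constants depend on $B$ but not on $\kappa$. By (K2), $H$ is a barrier with gauge $m$.

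*Step 2: existence.* Solve (1.1) in $\Gamma\cap B_{2\Lambda R}$ with $f=\mathbf 1_{\Phi_RB}$, and normalize the solution so that $m(1)=1$. The estimates of Step 1 hold for radii up to $R/\Lambda$. They give local bounds, local equicontinuity and uniformly small tails. As $R\to\infty$, a subsequence converges to a profile.

*Step 3: the order of growth.* Let $H,H'$ be profiles with gauges $m,m'$. Apply Proposition 3.2(ii) with $D=\Gamma$, the barrier $H_R$, and a fixed multiple of $H'_{R'}$ in place of $u$. This gives

$$
\frac{m'(R'r)}{m'(R')}\le C\,\frac{m(Rr)}{m(R)}\qquad(R,R'>0,\ r\le1). \tag{4.2}
$$

Take $H'=H$ and $m(1)=1$. By (4.2), the monotone function $g(x)=\log m(e^x)$ satisfies $|g(x+y)-g(x)-g(y)|\le C$. Hence $\lim_j2^{-j}g(2^jx)$ exists, is additive and monotone, and differs from $g$ by at most $C$. It therefore equals $\beta x$, which proves (1.2).

By (4.2), $\beta$ does not depend on $H$. By (4.1), $\beta\le\gamma_1$. By (K2) and $H(0)=0$, $\beta\ge\alpha$. All constants depend only on $\kappa$ and $B$.

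If $\Gamma'\subset\Gamma$, Proposition 3.2(ii) with $D=\Gamma'$ gives $\beta(\Gamma')\ge\beta(\Gamma)$. ∎

In particular, (2.3) shows that $\beta(\{e\cdot z>0\})=s$.

**Lemma 4.1.** *Let $H$ be a barrier for $\Gamma$ with gauge $r^\beta$. Let $u$ be a profile of a cone $\Gamma'\subset\Gamma$ with $\beta(\Gamma')=\beta$. Then there is a least $M$ with $u\le MH$. Moreover, there is no ball $B'$ and no $c>0$ such that*

$$
MH-u\ge cr^\beta\ \text{ on }\Phi_rB'\quad\text{for all }r>0. \tag{4.3}
$$

*Proof.* Put $u_R=R^{-\beta}u\circ\Phi_R$. Proposition 3.2(ii), applied to $H_R$ and a fixed multiple of $u_R$, gives $u\le C(H+(r/R)^\mu r^\beta)$ in $B_r$. Letting $R\to\infty$ proves the first claim. Normalize $u$ so that $M=1$.

Suppose that (4.3) holds. After shrinking and dilating $B'$, we may assume it is a $\Lambda$-ball. For small $\lambda>0$ let

$$
\delta=\sup_{\xi\ne0}\frac{(u-(1-\lambda)H)_+(\xi)}{|\xi|^\beta}\le C\lambda .
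$$

Minimality of $M$ gives $\delta>0$. For $r>0$ set

$$
v=u_r,\qquad w=(1-\lambda)H_r-\tfrac c2\mathbf 1_{B'}+\delta^2 .
$$

For small $\lambda$ we have $v\le w$ on $B'$, so $v-w\le\delta W$ everywhere. The set $\overline B_2\cap\{v\ge w\}$ lies in $\Gamma'\cap B_3$. There, by (2.1), $\mathcal Lv-\mathcal Lw\le-c'\le-\delta^\theta$. Lemma 1.5 yields $u_r-(1-\lambda)H_r\le2\delta^2$ in $\overline B_1$ for every $r$. Hence $\delta\le2\delta^2$, which is false for small $\lambda$. ∎

*End of the proof of Theorem 1.1.* Let $\Gamma'\subsetneq\Gamma$. Since $\Gamma'$ has a thick exterior, $\Gamma\setminus\Gamma'$ contains a ball. On the dilates $\Phi_rB'$ of a smaller ball, a profile of $\Gamma'$ vanishes, while a profile of $\Gamma$ is at least $cr^{\beta(\Gamma)}$ by (K3). So Lemma 4.1 excludes $\beta(\Gamma')=\beta(\Gamma)$. ∎

**Lemma 4.2.** *Let $\Gamma_k$ and $\Gamma$ be cones with a common $\kappa$. Suppose that each compact subset of $\Gamma$ lies in $\Gamma_k$ for large $k$, and that each point outside $\Gamma$ is a limit of points outside $\Gamma_k$. Then $\beta(\Gamma_k)\to\beta(\Gamma)$.*

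*Proof.* The same ball $B$ serves for all large $k$, so the estimates above are uniform. Along any subsequence, normalized profiles of $\Gamma_k$ subconverge to a profile of $\Gamma$, and (1.2) passes to the limit. ∎

In particular, the minimum defining $\beta(\Omega)$ is attained.

## 5. Proof of the optimal Hölder continuity

We first reduce Hölder continuity to boundary decay.

**Lemma 5.1.** *Let $\Omega$ be bounded and open, and let $0<\gamma\le s$. If $u\in W_0^{s,p}(\Omega)$ satisfies $|\mathcal Lu|\le1$ in $\Omega$ and $|u|\le\operatorname{dist}(\cdot,\mathbb H^n\setminus\Omega)^\gamma$, then $[u]_{C^\gamma(\mathbb H^n)}\le C(\Omega,\gamma)$.*

*Proof.* Otherwise there are such functions $u_k$, and numbers $\varepsilon_k>0$, for which

$$
k\le N_k:=\sup_{\xi,\eta}\frac{|u_k(\xi)-u_k(\eta)|}{(d(\xi,\eta)+\varepsilon_k)^\gamma}<\infty .
$$

Choose $\xi_k,\eta_k$ realizing half of the supremum, and put $r_k=d(\xi_k,\eta_k)+\varepsilon_k$. The decay assumption forces $\operatorname{dist}(\xi_k,\mathbb H^n\setminus\Omega)/r_k\to\infty$. Consider

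$$
v_k(\eta)=\frac{u_k(\xi_k\circ\Phi_{r_k}\eta)-u_k(\xi_k)}{N_kr_k^\gamma}.
$$

By (K1), (K2) and $\gamma<\bar\gamma$, a subsequence converges locally uniformly to a solution of $\mathcal Lv=0$ in $\mathbb H^n$. It satisfies $v(0)=0$, $\sup_{B_1}|v|\ge\frac12$ and

$$
|v(\xi)-v(\eta)|\le(1+d(\xi,\eta))^\gamma . \tag{5.1}
$$

We show that $v$ is constant, which is a contradiction.

Fix a central element $h=(0,t)$ and let $S=\sup_\xi(v(\xi\circ h)-v(\xi))$. Left-translate $v$ along a maximizing sequence, subtract constants, and pass to a limit. We obtain an entire solution $V$ satisfying (5.1) such that

$$
\tilde V:=V(\cdot\circ h)-S\le V,\qquad\tilde V(0)=V(0).
$$

Since $h$ is central, $\tilde V$ is also a solution.

If $\tilde V\not\equiv V$, then after a dilation $V-\tilde V\ge c$ on a $\Lambda$-ball $B$. By (2.1), Lemma 1.5 applies for small $\delta$ to $\tilde V$ and $V-\delta-c\mathbf 1_B$. At the origin it gives $\delta\le\delta^2$, which is absurd. So $\tilde V\equiv V$, and $V(h^j)-V(0)=jS$ for all $j\in\mathbb N$. By (5.1), $S=0$. As $h$ is arbitrary, $v$ does not depend on $t$.

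On functions independent of $t$, left and right translations agree. The same argument therefore applies to $h=(z,0)$, because $\gamma<1$. Hence $v$ is constant. ∎

*Proof of Theorem 1.2(i).* Let $\tau\ge0$ solve (1.1) with $f=1$. It is bounded, and $|u|\le\|f\|_\infty^{1/(p-1)}\tau$ by comparison. Fix $\xi\in\partial\Omega$ and put $\lambda=|b_\xi|$.

*Step 1: scales above $\lambda$.* We claim that

$$
\sup_{B_r(\xi)}\tau\le Cr^\gamma\qquad\text{for }r\ge\lambda . \tag{5.2}
$$

The cones at characteristic points have a common $\kappa$, and each contains one of two fixed balls centered on the vertical axis. Their normalized profiles are thus barriers with uniform constants. Let $\varepsilon$ be given by Proposition 3.2(i) for $\sigma=\beta(\Omega)-\gamma$, and let $\varepsilon'>0$ be small compared with $\varepsilon^2$.

By compactness there is $\lambda_0>0$ such that, if $\lambda<\lambda_0$, some characteristic point $\xi_*$ satisfies

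$$
|c_\xi-c_{\xi_*}|+|A_\xi-A_{\xi_*}|\le\varepsilon'.
$$

If $\lambda\ge\lambda_0$, (5.2) follows from boundedness. Otherwise (1.3) provides $r_0>0$, independent of $\xi$, such that

$$
\rho(\xi\circ\eta)\le c_{\xi_*}t+A_{\xi_*}(z)+C\varepsilon'r^2\qquad\text{for }\eta\in B_{4r},\ \ \lambda/\varepsilon'<r\le r_0 .
$$

If $\eta\in B_{3r}\setminus\Gamma_{\xi_*}$, changing $t$ by $C\varepsilon'r^2$ in the appropriate direction gives a point outside $\xi^{-1}\circ\Omega$. Its distance from $\eta$ is at most $C\sqrt{\varepsilon'}\,r\le\varepsilon r$.

Apply Proposition 3.2(i) to a fixed multiple of $\tau(\xi\circ\Phi_{r_0}\cdot)$, with a profile of $\Gamma_{\xi_*}$ as barrier. This gives (5.2) for $\lambda/\varepsilon'<r\le r_0$. The other radii $r\ge\lambda$ are covered by enlarging $C$.

*Step 2: scales below $\lambda$.* Suppose $\lambda>0$, and let $R=\varepsilon''\lambda$ with $\varepsilon''$ small and fixed. By (5.2) and $\gamma<\bar\gamma$, for a large fixed $C_1$ the function

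$$
\tilde\tau=\frac{\tau(\xi\circ\Phi_R\cdot)}{C_1\lambda^\gamma}
$$

satisfies $\tilde\tau\le(1+|\eta|)^\gamma$, and $|\mathcal L\tilde\tau|\le1$ in the rescaled domain.

For $r\le R$ we have $\rho(\xi\circ\eta)\le b_\xi\cdot z+Cr^2$ on $B_{4r}$. From a point of $B_{3r}$ with $b_\xi\cdot z\le0$, a horizontal step of length $Cr^2/\lambda$ in the direction $-b_\xi$ ends outside $\xi^{-1}\circ\Omega$. After rescaling, this says that $\mathsf e(r)\le C\varepsilon''r$ for the cone $\{b_\xi\cdot z>0\}$. Proposition 3.2(ii), with the barrier (2.3) and $\gamma_2>\max\{s,\gamma\}$, gives

$$
\sup_{B_r(\xi)}\tau\le C\lambda^\gamma(r/\lambda)^s\qquad\text{for }r\le R .
$$

For $R<r<\lambda$ the same bound follows from (5.2).

This proves the first estimate in (1.4). The second follows from Lemma 5.1. ∎

*Proof of Theorem 1.2(ii).* By comparison and (K3), $u>0$ in $\Omega$. Suppose that $\xi\in\partial\Omega$ and that a cone $\Gamma$ satisfies $\xi\circ\eta\in\Omega$ for all small $\eta\in\overline\Gamma\setminus\{0\}$. We claim that

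$$
\sup_{B_r(\xi)}u\ge c\,r^{\beta(\Gamma)}\qquad\text{for small }r. \tag{5.3}
$$

By translation and dilation, assume that $\xi=0$ and that the inclusion holds in $\overline B_2$. Let $H$ be a profile of $\Gamma$, and take a ball $B'\Subset\Gamma\cap(B_2\setminus\overline B_1)$. Set

$$
V=H\mathbf 1_{B_2}+M\mathbf 1_{B'}.
$$

In $\Gamma\cap B_1$, the truncation raises $\mathcal LH$ by a bounded amount, while the last term lowers it by an amount tending to infinity with $M$. So $\mathcal LV\le0$ there for large $M$. Outside $\Gamma\cap B_1$, the bounded function $V$ is supported in a compact subset of $\Omega$. Hence $cV\le u$ outside $\Gamma\cap B_1$ for small $c>0$. Comparison gives $cH\le u$ in $B_1$, and (5.3) follows from (1.2).

At a characteristic point, use $\Gamma=\{c_\xi t+A_\xi(z)>\varepsilon|z|^2\}$. On its closure $c_\xi t+A_\xi(z)\ge c(\varepsilon)|\eta|^2$, so it is admissible by (1.3). By Lemma 4.2, its order tends to $\beta(\Gamma_\xi)$ as $\varepsilon\to0$.

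A point where $x_1$ is maximal on $\overline\Omega$ is noncharacteristic. There we use $\Gamma=\{b_\xi\cdot z>\varepsilon|b_\xi||\eta|\}$, whose order tends to $s$. Since $u(\xi)=0$, (5.3) excludes every exponent above $\min\{s,\beta(\Omega)\}$. ∎

**Remark 5.2.** Let $p\ge2$, so that $\bar\gamma\le2s$, and let $\xi$ be characteristic. Points of $B_r(\xi)$ lie within Euclidean distance $Cr^2$ of the complement of $\Omega$. By (5.3), for $0\le f\not\equiv0$ the Euclidean bound $u\le C\operatorname{dist}_{\rm Eucl}(\cdot,\partial\Omega)^s$ fails in every $C^2$ domain with a characteristic point, even in a ball.

## 6. Proof of the estimates for convex domains and paraboloids

*Proof of Theorem 1.3.* We treat $\{t>0\}$; the computation for $\{t<0\}$ is the same. Let $a=s/2$, $H=t_+^a$ and $\Psi=\Psi_a$.

*Step 1: $H$ is a supersolution in $\{t>0\}$, and a strict one where $z\neq0$.* By homogeneity it suffices to consider points $(z,1)$. Pairing each increment $\eta=(z',t')$ with its inverse gives

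$$
\mathcal LH(z,1)=\frac12\int\Psi\big(|t'+\omega(z,z')|\big)K(\eta)\,d\eta .
$$

We have $|\Psi(h)|\le C\min\{h^p,h^{a(p-1)}\}$. So the principal value converges locally uniformly, and it agrees with $\mathcal LH$ in the weak sense. Put

$$
\nu(z)=\int_{\{|t'+\omega(z,z')|>1\}}K(\eta)\,d\eta .
$$

By Fubini's theorem and scaling,

$$
\mathcal LH(z,1)=\frac12\int_0^\infty\Psi'(h)\,h^{-sp/2}\,\nu(z/\sqrt h)\,dh .
$$

Integrating (2.2) by parts gives $\int_0^\infty\Psi'(h)h^{-sp/2}dh=0$. Therefore

$$
\mathcal LH(z,1)=\frac12\int_0^\infty\Psi'(h)\,h^{-sp/2}\big(\nu(z/\sqrt h)-\nu(z)\big)\,dh. \tag{6.1}
$$

We determine the signs of the two factors. Clearly $\Psi'<0$ on $(1,\infty)$. On $(0,1)$ we have $\Psi=X^{p-1}-Y^{p-1}$, where $X=1-(1-h)^a$ is convex and $Y=(1+h)^a-1$ is concave. Since $X>Y$ and $X'/X\ge1/h\ge Y'/Y$, we get $\Psi'>0$ on $(0,1)$.

Next we show that $\lambda\mapsto\nu(\lambda z)$ is strictly increasing on $(0,\infty)$ for $z\ne0$. In polar coordinates, $K\,d\eta=r^{-1-sp}dr\,d\varsigma$ for a finite measure $\varsigma$ on the unit sphere. Since $d_{\rm o}$ is symmetric and even in $t$, this measure is invariant under $(z',t')\mapsto(-z',t')$. For $t'\ne0$ put $b=|\omega(z,z')|/\sqrt{|t'|}$. The two rays through $(\pm z',t')$ together contribute to $\nu(z)$ the amount $|t'|^{sp/2}$ times

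$$
\sum_\pm\int_{\{r>0:\,|r^2\pm br|>1\}}\frac{dr}{r^{1+sp}}=\frac{\varrho^{sp}+\varrho^{-sp}}{sp}+\int_{\{br-r^2>1\}}\frac{dr}{r^{1+sp}},\qquad\varrho=\frac b2+\sqrt{1+\frac{b^2}4}\,.
$$

This is strictly increasing in $b\ge0$, which proves the monotonicity.

So the integrand in (6.1) is positive almost everywhere if $z\ne0$, and it vanishes if $z=0$.

*Step 2: $\beta(\{t>0\})>s$.* By Step 1, $H$ is a barrier with gauge $r^s$. Proposition 3.2(ii) gives $\beta(\{t>0\})\ge s$. Suppose that equality holds. Let $u$ be a profile, and let $M$ be as in Lemma 4.1.

Take a ball $B''\Subset\{t>0,\ z\ne0\}$. Let $\tilde H$ solve $\mathcal L\tilde H=0$ in $B''$, with $\tilde H=H$ outside. By Step 1, $\tilde H\le H$ and $\tilde H\not\equiv H$. Hence $H-\tilde H\ge c$ on a smaller ball $B'$. By comparison, $r^{-s}u\circ\Phi_r\le M\tilde H$ for all $r>0$. This gives (4.3), contradicting Lemma 4.1.

*Step 3: conclusion.* If $\Omega$ is $C^2$ and $A_\xi\le0$ at the characteristic points, then each $\Gamma_\xi$ lies in $\{t>0\}$ or in $\{t<0\}$. Thus $\beta(\Omega)>s$, and Theorem 1.2 applies.

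Let $\Omega$ be convex. Left translations are affine, so for each $\xi\in\partial\Omega$,

$$
\xi^{-1}\circ\Omega\subset\{b\cdot z+ct>0\}\quad\text{with }|b|+|c|=1 .
$$

The proof of Theorem 1.2(i) used (1.3) only through such an exterior inclusion. It therefore applies with $\lambda=|b|$, with the cones $\{\pm t>0\}$ in Step 1, and with some $\gamma>s$. It yields $|u|\le C\|f\|_\infty^{1/(p-1)}\operatorname{dist}(\cdot,\mathbb H^n\setminus\Omega)^s$, and Lemma 5.1 completes the proof. ∎

*Proof of Theorem 1.4.* Continuity and strict monotonicity follow from Lemma 4.2 and Theorem 1.1.

The cone $E_0$ of Lemma 2.1 strictly contains $\{x_1>0\}$, so $\beta(E_0)<s$. By Lemma 4.2, $\beta(E_\varepsilon)<s$ for some $\varepsilon>0$. For $M\ge\varepsilon^{-2}$ we have $E_\varepsilon\subset P_M$, and hence $\beta(P_M)<s$.

Now let $sp\le2n$, and suppose that $\beta(P_M)>\beta_0>0$ for all $M\geq0$. Let $H^M$ be a profile of $P_M$, and define $N(r)$ as in Section 4. By (1.2), $N(2r)\ge2^{\beta_0}N(r)$ for some $r$. After rescaling,

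$$
\|H^M\|_*=1,\qquad\|H^M\circ\Phi_2\|_*\ge2^{\beta_0}. \tag{6.2}
$$

The constants in (K1) and (4.1) do not depend on $\kappa$. So $H^M\le C(1+|\xi|)^{\gamma_1}$ uniformly in $M$, and $H^M$ is bounded in $W^{s,p}_{\rm loc}(\mathbb H^n)$. Along a sequence $M\to\infty$, these functions converge locally uniformly in $\{z\ne0\}$, and in $\|\cdot\|_*$, to some $H\in W^{s,p}_{\rm loc}(\mathbb H^n)$. The limit is nonnegative, satisfies (6.2), and solves $\mathcal LH=0$ in $\{z\ne0\}$.

The vertical axis is removable. Indeed, let $\psi\in C_0^\infty(\mathbb H^n)$, and let $\chi\in C_0^\infty(\mathbb R^{2n})$ equal $1$ near the origin. The functions $\psi_\varepsilon=\psi\,\chi(z/\varepsilon)$ satisfy

$$
[\psi_\varepsilon]_{W^{s,p}}^p\le C\varepsilon^{2n-sp}\le C,
$$

so they tend to zero weakly in $W^{s,p}$. Hence $\langle\mathcal LH,\psi\rangle=\langle\mathcal LH,\psi_\varepsilon\rangle\to0$, and $\mathcal LH=0$ in $\mathbb H^n$.

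Applying (K1) and (K3) to $H-\inf H$ on large balls shows that $H$ is constant. This contradicts (6.2). ∎
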